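\documentclass[reqno]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Hl}{\mathcal{H}_\lambda}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[On the symmetry of harmonic Hilbert spaces]{On the symmetry of harmonic Hilbert spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A strictly positive, even, summable function $\lambda$ on the dual of a compact abelian group $G$ determines a Hilbert space $\Hl$ of continuous functions on $G$. A theorem of Das and Giannakis asserts that if $\lambda$ is subconvolutive, then $\Hl$ is a unital, symmetric Banach $^*$-algebra, dense in $C(G)$. The symmetry assertion is false in this generality, and a later correction to their paper brings in the Gelfand--Raikov--Shilov (GRS) condition. We give a short elementary proof of the sharp form of the theorem: all the other assertions hold under the original hypotheses, and symmetry holds if and only if $\lambda$ satisfies the GRS condition. The proof rests on the Cauchy--Schwarz inequality, Parseval's identity for finite sums, and the binomial theorem. It uses no Gelfand theory, spectral radius formula, Pontryagin duality theorem, or Mercer theory.
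\end{abstract}

\maketitle

\section{Introduction}

Harmonic Hilbert spaces are Fourier images of weighted $L^2$ spaces. They were studied on the line by Delvos \cite{Delvos}, and on locally compact abelian groups by Feichtinger, Pandey, and Werther \cite{FPW}. On a compact abelian group $G$, the space $\Hl$ attached to a strictly positive function $\lambda\in L^1(\hat G)$ consists of the Fourier series with $\sum_\gamma \abs{\hat f(\gamma)}^2/\lambda(\gamma)<\infty$. Das and Giannakis \cite{DG} considered even functions $\lambda$ that are \emph{subconvolutive}, meaning that for some constant $C$,
\begin{equation}\label{eqSubconv}
\sum_{\alpha+\beta=\gamma}\lambda(\alpha)\lambda(\beta)\le C\lambda(\gamma),\quad \forall\gamma\in\hat G.
\end{equation}
Their main result \cite[Theorem~4]{DG} states that $\Hl$ is then a unital Banach $^*$-algebra under the pointwise operations, that it is dense in $C(G)$, and that it is \emph{symmetric}, i.e., every element $f^*f$ has spectrum in $[0,\infty)$.

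That statement cannot be proved as it stands, because its last clause fails already on the circle; see Proposition~\ref{propExample}. What is missing is the \emph{Gelfand--Raikov--Shilov (GRS) condition},
\begin{equation}\label{eqGRS}
\lim_{n\to\infty}\lambda(n\gamma)^{1/n}=1,\quad\forall\gamma\in\hat G.
\end{equation}
The need for this condition is known: Das, Giannakis, and Montgomery impose it in their correction \cite{DGM} to identify the spectrum of $\Hl$ with $G$. (We rely on the account of that correction in \cite{GM}.)

In this paper, we prove the theorem in the largest generality in which it is true. Theorem~\ref{thmMain} gives every clause other than symmetry under the original hypotheses, and shows that symmetry is equivalent to~\eqref{eqGRS}.

The simplification is in the proof of symmetry, which is the substantial part of the theorem. We invert a nowhere-vanishing function $f$ with $\abs f\le 1$ by the formula
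\[
\frac1f=\bar f\,\sum_{n=0}^\infty(1-\abs f^2)^n,
\]
and check in a few lines that the series converges in $\Hl$. This is possible because the characters are orthogonal in both $\Hl$ and $L^2(G)$, so that the $\Hl$ norm of a trigonometric polynomial is controlled directly by its uniform norm.

\subsection{Related work}

The fact that subconvolutivity yields an algebra goes back to Wermer \cite{Wermer}; see also \cite{Feichtinger,Kuznetsova06}. For this part we use the classical Cauchy--Schwarz argument, as does \cite{DG}, and claim nothing new. The role of~\eqref{eqGRS} in weighted versions of Wiener's $1/f$ theorem is also classical \cite{GRS,Grochenig}.

The closest earlier proofs are those of Kuznetsova and Molitor-Braun \cite[Section~3]{KMB}, for the symmetry of weighted $L^p$ algebras on compactly generated abelian groups, and of Giannakis and Montgomery \cite[Section~3.1]{GM}, for the spectrum of $\Hl$. In the present setting, their method gives the simplest earlier proof that we know. It has the following steps.
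\begin{enumerate}[(1)]
\item By Gelfand's theorem, every spectral value is attained by a multiplicative functional. This rests on the existence of maximal ideals and on the Gelfand--Mazur theorem.
\item Each such functional is continuous, and is represented by a homomorphism $\hat G\to\mathbb C\setminus\{0\}$.
\item The growth condition forces this homomorphism to be unimodular, which gives symmetry.
\item To invert nowhere-vanishing functions, one identifies the homomorphism with a point of $G$ by Pontryagin duality.
\end{enumerate}
That argument is brief once its background is granted. Ours replaces both the argument and its background with one estimate, \eqref{eqPowers} below, and produces the inverse explicitly.

The ingredients of this estimate have precedents. Splitting a function into a trigonometric polynomial and a small remainder is the basis of Newman's proof of the unweighted Wiener theorem \cite{Newman}. Newman estimates negative powers of the polynomial by differentiation. We need only positive powers, so no smooth structure on $G$ is required. Comparing powers of a finitely supported element with their $L^2$ norms, and reducing inversion to the growth of powers, are ideas of Hulanicki \cite{Hulanicki66,Hulanicki72}. The passage from~\eqref{eqGRS} to a bound on products of finitely many generators is the easy abelian case of a result in \cite{FGL}, and the binomial step is the usual proof that the spectral radius is subadditive on commuting elements. Necessity of~\eqref{eqGRS} is tested on a geometric series, as in the weighted $\ell^1$ theory; cf.\ \cite{Grochenig}. Our contribution is to combine these devices into a complete proof for $\Hl$ that needs no spectral theory.

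\subsection{Plan of the paper}

Section~\ref{secPrelim} fixes notation. Section~\ref{secMain} contains the theorem, the counterexample, and their proofs. In Section~\ref{secSpec}, we deduce a description of the spectrum of $\Hl$.

\section{Notation and preliminaries}\label{secPrelim}

\subsection{Compact abelian groups}

Throughout, $G$ is a compact abelian group with Haar probability measure $\mu$, and $\hat G$ is its dual group with counting measure. We write $\hat G$ additively, so the element $n\gamma$ is the function $\gamma^n$ on $G$. The uniform norm is $\norm\cdot_\infty$, and $\hat f(\gamma)=\int_G f\bar\gamma\,d\mu$. We take two facts as known \cite[Chapter~1]{Rudin}: the characters are orthonormal in $L^2(G)$, and their finite linear combinations, the trigonometric polynomials, are dense in $C(G)$. In Theorem~\ref{thmMain}, the second fact is used only for the density assertion.

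\subsection{Harmonic Hilbert spaces}

Let $\lambda\in L^1(\hat G)$ be strictly positive and even. If $\sum_\gamma\abs{c_\gamma}^2/\lambda(\gamma)<\infty$, then by Cauchy--Schwarz,
\begin{equation}\label{eqAbs}
\sum_\gamma\abs{c_\gamma}\le\Big(\sum_\gamma\lambda(\gamma)\Big)^{1/2}\Big(\sum_\gamma\frac{\abs{c_\gamma}^2}{\lambda(\gamma)}\Big)^{1/2}<\infty.
\end{equation}
Hence $f=\sum_\gamma c_\gamma\gamma$ is continuous, and $\hat f(\gamma)=c_\gamma$. These functions form the Hilbert space $\Hl$, with
\[
\langle f,g\rangle=\sum_\gamma\frac{\overline{\hat f(\gamma)}\,\hat g(\gamma)}{\lambda(\gamma)},\qquad \norm f=\langle f,f\rangle^{1/2}.
\]
The kernel $k(x,y)=\sum_\gamma\lambda(\gamma)\gamma(x-y)$ satisfies $k(x,\cdot)=\sum_\gamma\lambda(\gamma)\overline{\gamma(x)}\gamma\in\Hl$ and $\langle k(x,\cdot),f\rangle=f(x)$. Thus $\Hl$ is the reproducing kernel Hilbert space of $k$, in agreement with the definition in \cite{DG}.

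The Fourier series of any $f\in\Hl$ converges to $f$ in $\Hl$, and by~\eqref{eqAbs}, convergence in $\Hl$ implies uniform convergence. Every character lies in $\Hl$, with $\norm\gamma=\lambda(\gamma)^{-1/2}$. Finally, a trigonometric polynomial $p$ satisfies $\norm p^2=\sum_\gamma\abs{\hat p(\gamma)}^2\norm\gamma^2$ and $\sum_\gamma\abs{\hat p(\gamma)}^2=\int_G\abs p^2\,d\mu\le\norm p_\infty^2$. Therefore,
\begin{equation}\label{eqParseval}
\norm p\le M\norm p_\infty\quad\text{if every character $\gamma$ occurring in $p$ has }\norm\gamma\le M.
\end{equation}

As in \cite{DG}, we call $\Hl$ a Banach $^*$-algebra, or a \emph{reproducing kernel Hilbert algebra} (RKHA), if pointwise multiplication is a bounded bilinear operation on $\Hl$ and $f^*=\bar f$ is an isometry of $\Hl$. The spectrum $\sigma_\lambda(f)$ is the set of $\zeta\in\mathbb C$ for which $f-\zeta$ has no inverse in $\Hl$.

\section{Symmetric algebras from subconvolutive functions}\label{secMain}

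The sharp form of \cite[Theorem~4]{DG} is as follows.

\begin{theorem}\label{thmMain}
Let $G$ be a compact abelian group, and let $\lambda\in L^1(\hat G)$ be strictly positive, even, and subconvolutive.
\begin{enumerate}[(i)]
\item Under pointwise multiplication and complex conjugation, $\Hl$ is a unital Banach $^*$-algebra, and it is dense in $C(G)$.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\lambda$ satisfies the GRS condition~\eqref{eqGRS}.
\item $1/f\in\Hl$ for every nowhere-vanishing $f\in\Hl$.
\item $\Hl$ is symmetric, i.e., $\sigma_\lambda(f^*f)\subseteq[0,\infty)$ for all $f\in\Hl$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{secProof}.

\begin{remark}
Condition~\eqref{eqGRS} holds for the concrete weights considered in \cite{DG}. For $\lambda(\gamma)=e^{-\tau\abs\gamma^p}$ on $\mathbb Z^d$ with $\tau>0$ and $0<p<1$, we have $\lambda(n\gamma)^{1/n}=e^{-\tau\abs\gamma^pn^{p-1}}\to1$. The condition also holds whenever $1/\lambda(n\gamma)$ grows at most polynomially in $n$. This covers the weights of dominating mixed smoothness. It covers subadditive weights $w=\lambda^{-1}$ or $w=\lambda^{-1/2}$ as well, since $w(\alpha+\beta)\le K(w(\alpha)+w(\beta))$ with $K\ge1$ gives $w(n\gamma)\le(2K)^jw(\gamma)$ for $1\le n\le2^j$, by induction on $j$.
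\end{remark}

On the other hand, symmetry does not follow from the hypotheses of the theorem alone. The next example uses a weight of a well-known type; see \cite{Kuznetsova08} for its analog on the line.

\begin{proposition}\label{propExample}
Let $G=\{z\in\mathbb C:\abs z=1\}$, so that $\hat G=\mathbb Z$. The function $\lambda(n)=4^{-\abs n}(1+n^2)^{-1}$ is summable, strictly positive, even, and subconvolutive. However, $-1/2\in\sigma_\lambda(f^*f)$ for $f(z)=1-z$.
\end{proposition}

\begin{proof}
The first three properties are clear. Put $v(n)=(1+n^2)^{-1}$. From $n^2\le2m^2+2(n-m)^2$ we get $v(m)v(n-m)\le2v(n)(v(m)+v(n-m))$. Multiplying by $4^{-\abs m-\abs{n-m}}\le4^{-\abs n}$ and summing over $m$ gives~\eqref{eqSubconv} with $C=4\sum_mv(m)$.

On $G$ we have $\abs{1-z}^2+\frac12=2(1-z/2)(1-\bar z/2)$. If this function were invertible in $\Hl$, then $(1-z/2)^{-1}=\sum_{n\ge0}2^{-n}z^n$ would lie in $\Hl$. It does not, since $\sum_{n\ge0}4^{-n}/\lambda(n)=\sum_{n\ge0}(1+n^2)=\infty$.
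\end{proof}

\begin{remark}
The step that fails in \cite{DG} is Lemma~10, according to which every maximal ideal is orthogonal to the unit. For a nontrivial character $\gamma$, the function $1-\gamma$ belongs to the maximal ideal of functions vanishing at the identity of $G$, yet $\langle1,1-\gamma\rangle=1/\lambda(0)\ne0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thmMain}}\label{secProof}

\subsection*{Claim~(i)}
Let $f,g\in\Hl$. Their Fourier series converge absolutely, so they may be multiplied term by term. By Cauchy--Schwarz and~\eqref{eqSubconv},
\[
\abs{\widehat{fg}(\gamma)}^2=\Big\lvert\sum_{\alpha+\beta=\gamma}\hat f(\alpha)\hat g(\beta)\Big\rvert^2\le C\lambda(\gamma)\sum_{\alpha+\beta=\gamma}\frac{\abs{\hat f(\alpha)}^2}{\lambda(\alpha)}\,\frac{\abs{\hat g(\beta)}^2}{\lambda(\beta)}.
\]
Dividing by $\lambda(\gamma)$ and summing over $\gamma$ shows that $fg\in\Hl$, with $\norm{fg}^2\le C\norm f^2\norm g^2$. The Fourier coefficients of $\bar f$ are $\overline{\hat f(-\gamma)}$ and $\lambda$ is even, so $\bar f\in\Hl$ and $\norm{\bar f}=\norm f$. Since $\Hl$ contains all trigonometric polynomials, it is unital and dense in $C(G)$.

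\subsection*{Claim~(ii)}
Replacing $\lambda$ by $\lambda/C$ multiplies the norm by $\sqrt C$ and affects none of (a)--(c). We may therefore assume that $\norm{fg}\le\norm f\norm g$.

\medskip\noindent\emph{(a) implies (b).}
Let $f\in\Hl$ vanish nowhere, and scale it so that $\norm f_\infty=1$. Then $h=1-\abs f^2$ lies in $\Hl$, and $\norm h_\infty<1$ by compactness. Since $1/f=\bar f\sum_{n\ge0}h^n$ pointwise, it suffices to prove that $\sum_n\norm{h^n}<\infty$.

Fix numbers $a,b$ with $\norm h_\infty<a<b<1$. Truncating the Fourier series of $h$, write
\[
h=p+q,\qquad p=\sum_{j=1}^dc_j\gamma_j,\qquad\norm p_\infty\le a,\qquad\norm q<1-b.
\]
As $b/a>1$, condition~\eqref{eqGRS} provides a constant $A$ such that
\[
\norm{\gamma_j^m}=\lambda(m\gamma_j)^{-1/2}\le A(b/a)^m,\qquad1\le j\le d,\quad m\ge0.
\]
Every character occurring in $p^m$ is a product $\gamma_1^{m_1}\cdots\gamma_d^{m_d}$ with $m_j\ge0$ and $\sum_jm_j=m$, and so has norm at most $A^d(b/a)^m$. Thus~\eqref{eqParseval} gives $\norm{p^m}\le A^d(b/a)^ma^m=A^db^m$. By the binomial theorem,
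\begin{equation}\label{eqPowers}
\norm{h^n}\le\sum_{m=0}^n\binom nm\norm{p^m}\,\norm q^{n-m}\le A^d\,(b+\norm q)^n.
\end{equation}
This is summable because $b+\norm q<1$.

\medskip\noindent\emph{(b) implies (c).}
If $\zeta\notin[0,\infty)$, then $\abs f^2-\zeta$ vanishes nowhere, so it is invertible in $\Hl$.

\medskip\noindent\emph{(c) implies (a).}
Fix $\gamma\in\hat G$ and $0<s<1$, and put $g=1-s\gamma$. By symmetry, $\abs g^2=\abs{\sqrt s\,(1-\gamma)}^2+(1-s)^2$ is invertible in $\Hl$. Hence $1/g=\bar g/\abs g^2$ lies in $\Hl$. The series $1/g=\sum_{m\ge0}s^m\gamma^m$ converges uniformly and has positive coefficients, so for $n\ge0$ the Fourier coefficient of $1/g$ at $n\gamma$ is at least $s^n$. It follows that
\[
s^{2n}\,\norm{1/g}^{-2}\le\lambda(n\gamma)\le\sum_\alpha\lambda(\alpha).
\]
Taking $n$-th roots, and letting first $n\to\infty$ and then $s\to1$, we obtain~\eqref{eqGRS}. \qed

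\section{Spectra of reproducing kernel Hilbert algebras}\label{secSpec}

The proof of Claim~(ii) used subconvolutivity only through the boundedness of multiplication. It therefore applies to every RKHA $\Hl$. (Weighted convolution algebras on $\mathbb Z$ need not come from subconvolutive weights \cite{MR}.) Moreover, the proof of~\eqref{eqPowers} applies to every $h\in\Hl$ with $\norm h_\infty<1$. These observations give the corrected forms of \cite[Theorem~6(i) and Corollary~7]{DG}, again without Gelfand theory or Pontryagin duality.

\begin{corollary}
Let $\lambda\in L^1(\hat G)$ be strictly positive and even, and suppose that $\Hl$ is an RKHA and that~\eqref{eqGRS} holds.
\begin{enumerate}[(i)]
\item $\sigma_\lambda(f)=f(G)$ for every $f\in\Hl$.
\item If $f\in\Hl$ is strictly positive, then $\sqrt f\in\Hl$.
\item The map sending $x\in G$ to the functional $f\mapsto f(x)$ is a homeomorphism from $G$ onto the set of nonzero multiplicative linear functionals on $\Hl$, with the weak-$^*$ topology.
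\end{enumerate}
\end{corollary}

\begin{proof}
By the implication from (a) to (b), $f-\zeta$ is invertible exactly when it has no zero. This proves Claim~(i).

For Claim~(ii), scale $f$ so that $f\le1$, and put $h=1-f$. The binomial series $\sqrt f=\sum_{n\ge0}\binom{1/2}{n}(-h)^n$ has bounded coefficients, so it converges in $\Hl$ by~\eqref{eqPowers}.

For Claim~(iii), let $\varphi$ be a nonzero multiplicative linear functional. If the functions in $\ker\varphi$ had no common zero, compactness would give $f_1,\dots,f_m\in\ker\varphi$ with $\sum_j\bar f_jf_j>0$ on $G$. This sum would be an invertible element of the proper ideal $\ker\varphi$, which is impossible. So there is a common zero $x$. Since $f-\varphi(f)\in\ker\varphi$, we get $\varphi(f)=f(x)$ for all $f\in\Hl$. The map in question is thus surjective. It is continuous and injective because $\Hl$ is a dense subspace of $C(G)$, and a continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
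\end{proof}

\end{document}
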